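# Square-root adaptive bounds for maximum matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegerfeld and Kratsch showed that every Hopcroft–Karp-type matching algorithm uses O(s√k) phases on graphs that are k vertex deletions away from being s-replaceable. We improve this to the optimal Θ(s+√(ks)). We also improve their O(α) bound for graphs of independence number α to the optimal Θ(√α). We then answer their question on feedback vertex number k with a deterministic O(√k·m) algorithm for general graphs. The same method finds a maximum matching in a planar or minor-free graph deterministically in time O(n^{4/3}).

## 1. Introduction

Let G have n vertices, m edges, no isolated vertices, and independence number α(G). We work on a word RAM. The *deficiency* of a matching is the number of edges by which it falls short of maximum.

A *phase algorithm* starts from the empty matching. In each phase it augments along a maximal set of vertex-disjoint shortest augmenting paths [12]. A phase can be implemented in O(m) time [16, 8].

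A graph is *s-replaceable* [11] if the following holds for every matching and every alternating path P. There is an alternating path with at most s edges that has the same ends as P, uses only vertices of P, and has its first and last edges matched exactly when those of P are.

### Previous results

Hegerfeld and Kratsch [11] proved three upper bounds on the number of phases:

- O(s√k), if deleting k ≥ 1 vertices leaves an s-replaceable graph;
- O(s²√k), if it leaves components of independence number at most s;
- O(α) in general, against a lower bound of Ω(√α).

Dani, Hayes and Pettie [5] recently proved an incomparable bound of O(n/d) phases for d-regular graphs.

Phase algorithms may need Ω(√n) phases even on paths, and [11] asks whether time O(√k·m) is achievable for feedback vertex number k. The best deterministic bounds we know of are O(km) and O(kn+2^{O(k)}) [15], and O(√n·m) [16]. The last also gives the best deterministic bound we know of for non-bipartite planar graphs, O(n^{3/2}).

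With randomization, time O(k^{ω−1}n log(n/k)) is known for feedback vertex number k [2]. Recent preprints give randomized time n^{2+o(1)} [14] and m^{1+o(1)} [17] for all graphs.

### New results

**Theorem 1.** Every phase algorithm has the following properties.

(a) It uses at most 2√(7α(G))+1 phases.

(b) Suppose |S| ≤ k and s ≥ 1, and each component of G−S is s-replaceable or has independence number at most s. Then it uses O(s+√(ks)) phases.

Both bounds are optimal for the class of phase algorithms, up to constant factors.

In particular, the unmodified Micali–Vazirani algorithm runs in time O(√α·m).

**Theorem 2.** Let k, r ≥ 1. Suppose we are given a set S of at most k vertices such that each component of G−S has at most r edges, and a matching of deficiency at most k. Then a maximum matching can be found deterministically in time O(√k·m + kr log 2k).

**Corollary 3.** A maximum matching can be found deterministically in time

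(a) O(√k·m) if G has feedback vertex number at most k, where k ≥ 1 and only G is given;

(b) O(√k·m) if we are given k ≥ 1 vertices whose deletion leaves treewidth at most t, for any fixed t;

(c) O(n^{4/3}) if G excludes a fixed minor.

The randomized algorithm of [17] is faster when the parameters are polynomially large, and that of [2] can be faster on dense inputs. Our claims are therefore optimal phase bounds and improved deterministic running times. For polylogarithmic k, the bounds (a) and (b) are also not implied by m^{1+o(1)}.

Theorem 2 is a non-bipartite counterpart of a theorem of Lahn and Raghvendra [13]. From them we take the ideas of measuring path length only at a separator and of charging repeated exploration to augmenting paths. Using one weighted search per phase is due to Gabow [8]. The difficulty in general graphs is that a blossom may span many components of G−S and be reused within a phase. Section 4 resolves this. Its contractions are in the spirit of the bottleneck contractions of [16, 10].

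## 2. Preliminaries

A matching of deficiency d has d vertex-disjoint augmenting paths. After p phases, every augmenting path has at least p+1 unmatched edges [12].

Write v′ for the mate of v. An *even path* is an alternating path of even length that starts with an unmatched edge; length zero is allowed.

### Edmonds' search

Edmonds' search [7] grows a forest rooted at free vertices. Its nodes are *inner* vertices and *blossoms*, and a blossom may be a single vertex. Vertices of blossoms are *outer*, and B(x) denotes the current blossom of x. For an unmatched edge xy with x outer, there are two operations.

- **Grow.** If y is matched and outside the forest, make y an inner child of B(x), and make {y′} a child of y.
- **Shrink.** If y lies in another blossom of the same tree, merge all nodes on the tree path from B(x) to B(y) into one blossom.

We use the following standard facts.

- Each blossom B has a *base* b, and B−b is perfectly matched within itself. Every vertex of B is reached from b by an even path in B. All other vertices of B entered the forest after b.
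- A base is a root or became outer by a grow operation. A vertex is inner exactly as long as its mate is a base.
- Every outer vertex is reached from its root by an even path that uses only its blossom and that blossom's ancestors.
- With incremental-tree set union [9], the search takes amortized constant time per vertex added and edge examined.

### The dual search

Let M be a matching and L ≥ 1 an integer. Let w assign nonnegative even integers to the edges, with w = 0 on M. Assume that every augmenting path has weight at least 2L.

Keep numbers π(v) for vertices and z_B for current and former nontrivial blossoms, all initially zero. Put

π̂(uv) = π(u) + π(v) − Σ_{B ∋ u,v} z_B.

An edge e is *tight* if π̂(e) = w(e). For t = 1,…,L, continue Edmonds' search from all free vertices on tight edges as far as possible, and then perform *step t*:

- add 1 to π on outer vertices;
- subtract 1 from π on inner vertices;
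- add 2 to z_B for each current nontrivial blossom B.

A blossom B is *full* in a matching that has (|B|−1)/2 edges inside B.

**Lemma 4 (standard).** This procedure finds no augmenting path and takes O(m+L) time. At its end the following hold.

**(D1)** We have π̂ ≤ w, and matched edges are tight. Also |π| ≤ L, with π = L on free vertices, and z_B > 0 for each current nontrivial blossom.

**(D2)** If v lies in a blossom B with base b, there is an even path of tight edges from b to v in B whose flip keeps B and all its sub-blossoms full. Its weight is π(b)−π(v).

**(D3)** If a matching M′ covers all vertices covered by M, then w(M′) ≥ 2L(|M′|−|M|). Equality holds exactly when all edges of M′ are tight and all B with z_B > 0 are full in M′.

*Proof.* A step leaves π̂ unchanged on matched edges, forest edges and edges inside blossoms. Since w and z are even, π therefore has the same parity on all forest vertices.

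The value π̂ increases in only two cases. It increases by 1 on edges from outer vertices to vertices outside the forest, and by 2 on edges between different blossoms. Unless an augmenting path has been found, these edges are not tight before the step, and the second kind has even slack. So π̂ ≤ w is preserved.

After t steps, summing π̂ over M′ and over M gives

w(M′) = 2t(|M′|−|M|) + Σ_{e∈M′}(w(e)−π̂(e)) + Σ_B z_B((|B|−1)/2 − |M′∩E(B)|).

An augmenting path found after t < L steps is tight and keeps all blossoms full. It would have weight 2t < 2L, which is impossible. This proves (D1) and (D3).

For (D2), take the usual path through the nested cycles of B, and sum π̂ over the matched edges inside B before and after the flip.

The procedure is one search of Edmonds' weighted algorithm with integer weights and L dual adjustments. Such a search takes O(m+L) time [6, Theorem 5.1]; see also [8]. ∎

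## 3. Optimal bounds for phase algorithms

**Lemma 5.** Suppose every M-augmenting path has at least L ≥ 2 unmatched edges. If G′ is induced by the vertices of d disjoint augmenting paths, then d(L−1) ≤ 7α(G′).

*Proof.* Work in G′ and write α = α(G′). This graph has 2d free vertices and a perfect matching M\*. Run the dual search with w = 2 on unmatched edges.

A *record* is a pair (B,t), where B is a current blossom, possibly a singleton, at step t. Let sep(u,v) be the number of records containing exactly one of u and v. Let μ(v) be the number of steps at which v is inner. Then π̂(uv) = sep(u,v)−μ(u)−μ(v), so

sep(u,v) ≤ 2 + μ(u) + μ(v) for every edge uv.  (1)

Call a vertex *durable* if it is a base at two or more steps. Let b₁ and b₂ be distinct durable vertices, with b₁ entering the forest no later than b₂. Whenever b₂ is a base, b₁ lies in a different blossom, so sep(b₁,b₂) ≥ 4. Neither vertex was ever inner, so by (1) they are nonadjacent. Hence at most α vertices are durable.

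Call v *slow* if μ(v) ≥ 2. Its mate is then durable, so at most α vertices are slow.

A record (B,t) is *mature* if its base was also a base at step t−1. The steps at which a vertex is a base are consecutive. With x⁺ = max(x,0), the number of mature records is therefore

2d(L−1) + Σ_v (μ(v)−1)⁺.  (2)

A record (B,t) is *fresh* if t is one of the first four steps at which some v ∈ B is outer. Such a v is a *witness* of the record.

*Many records are mature and fresh.* Every blossom has odd size, so every record separates the ends of some edge uv ∈ M\*. Suppose a non-fresh record (B,t) contains u but not v. The first four records containing u are fresh, and their blossoms are subsets of B, so they also separate u from v. By (1), the number of non-fresh records separating u from v is at most

(sep(u,v)−4)⁺ ≤ (μ(u)−1)⁺ + (μ(v)−1)⁺.

Sum over M\* and compare with (2). At least 2d(L−1) records are both mature and fresh.

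*At most 14α records are mature and fresh.* Fix a witness for each such record. Discard those with a slow witness; there are at most 4α. Discard those that are among the last two records of their base. Their bases are durable, so there are at most 2α.

Split the remaining records into eight classes by t mod 8. Take two records (B₁,t₁) and (B₂,t₂) of one class, with witnesses v₁ and v₂.

- If t₁ = t₂, both bases remain bases for two more steps. Hence sep(v₁,v₂) ≥ 6.
- If t₂ ≥ t₁+8, then v₁ is outer and v₂ is not at steps t₁,…,t₁+4. Hence sep(v₁,v₂) ≥ 5.

By (1), adjacent vertices that are not slow have sep ≤ 4. So the witnesses of one class are distinct and independent, and each class has at most α records.

Altogether, 2d(L−1) ≤ 4α+2α+8α. ∎

**Proof of Theorem 1.** Let d be the deficiency after p ≥ 1 phases. The total number of phases is at most p+d.

(a) Lemma 5 gives d ≤ 7α(G)/p. Take p = ⌈√(7α(G))⌉.

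(b) Take d disjoint augmenting paths. Deleting S cuts them into at most k+d segments. Replace each segment in an s-replaceable component by one with at most s+1 vertices. The paths remain disjoint and augmenting.

The vertex set of each segment now has independence number at most s+1. Lemma 5 gives

dp ≤ 7(k + (k+d)(s+1)).

For p = 14(s+1)+⌈√(ks)⌉ this yields d ≤ 14k(s+2)/p = O(√(ks)).

For optimality we use a variant of the path construction in [11]. Take disjoint paths with 2, 4, …, 2j vertices. The first phase may match the first path, and exactly the interior vertices of the others. Then j phases are used in total.

This graph has j(j+1) vertices and independence number j(j+1)/2, so (a) is optimal. For j = ⌈s/2⌉ it satisfies both hypotheses of (b) with S empty. If j(j+1) ≤ ks, it satisfies both after deleting every (s+1)-th vertex of each path, which removes at most k vertices. This gives the lower bound Ω(s+√(ks)). ∎

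## 4. Blocking in graded graphs

Let L, ρ ≥ 1. A *graded instance* consists of a loopless multigraph H, a matching N, and *levels* h: V(H) → {−L,…,L} satisfying three conditions.

**(G1)** Every edge uv has h(u)+h(v) ≥ 0. The edge is *flat* if equality holds, and *steep* otherwise. All edges of N are flat.

**(G2)** Free vertices have level L.

**(G3)** Each *flat component*, meaning a component of the spanning subgraph of flat edges, has at most ρ edges.

We call vertices positive, zero or negative according to their levels. Condition (G1) implies the following monotonicity.

**(M)** On an even path v₀v₁…v_{2i}, we have h(v₀) ≥ h(v₂) ≥ … ≥ h(v_{2i}) and h(v_{2j−1}) = −h(v_{2j}). If the ends have equal levels, all edges of the path are flat.

In particular, a base has the largest level in its blossom, and the levels of bases do not increase down a search tree. Also, an even path ending at a positive vertex alternates between positive and negative vertices.

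A *solution* is a pair (N\*,F) such that:

- N\* is a matching covering all vertices covered by N;
- F ⊆ N\*, and no matching larger than N\* contains F;
- |F| ≤ 2La, where a = |N\*|−|N|.

**Proposition 6.** For every integer q ≥ 1, a solution can be found in time O(|H|(q+a/q²) + aLρ + L). Here |H| counts vertices and edges.

The algorithm reduces the instance until no free vertex remains. The current matching with F = ∅ is then a solution, and we lift it back.

### 4.1 Reductions

Each reduction produces a graded instance whose solutions lift to solutions of the previous instance.

**(R1) Delete a crown.** A *crown* is a disjoint union of a set A and odd sets B₁,…,B_j with two properties. All outside neighbors of each B_i lie in A, and N has |A|+Σ(|B_i|−1)/2 edges inside the union. No matching has more edges meeting the crown. So a solution lifts by adding these edges of N.

**(R2) Contract a bud.** A *bud* is a connected vertex set C with a positive *head* b ∈ C such that:

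1. N matches C−b perfectly within itself;
2. nonpositive vertices of C have no neighbors outside C;
3. every positive vertex of C is reached from b by an even path in C.

Contract C to a vertex of level h(b) and discard loops. By (M), b has the largest level in C, so (G1) and (G2) persist. An edge that is flat afterwards was flat before. If it leaves C, then by (M) it was in the flat component of b. So (G3) persists.

The set C has exactly one more positive vertex than negative vertices. A matching that covers C−b must match all negative vertices of C to positive vertices of C. Hence at most one of its edges leaves C. It therefore *projects* to a matching of H/C, losing at most (|C|−1)/2 edges.

To lift a solution, add the edges of N inside C. If a matched edge leaves C at v, first flip the even path from b to v. Suppose the result were not largest among matchings containing F. One augmentation avoiding V(F) would give a larger such matching that covers C−b. Its projection would contradict the solution in H/C.

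**(R3) Delete an unmatched edge parallel to another edge.** Solutions remain solutions.

**(R4) Augment and freeze.** Augment along a path P. The sum of h(u)+h(v) over the newly matched edges is 2L, so at most 2L of them are steep. Delete the ends of these steep edges. To lift a solution, add these edges to both N\* and F.

**Lemma 7.** Let C₁ and C₂ be intersecting buds whose heads b₁ and b₂ are reachable from a free vertex by even paths. Then C₁∪C₂ is a bud with head b₁ or b₂.

*Proof.* Suppose an even path ends at a positive vertex of a set with property 2 and starts outside that set. Its first vertex in the set is positive, so it enters along a matched edge. In particular, it enters a bud at the head.

All neighbors of a shared nonpositive vertex are shared. By connectivity, the two buds therefore share a positive vertex. The even path in C₁ from b₁ to that vertex shows that b₁ ∈ C₂ or b₂ ∈ C₁. By symmetry, assume b₂ ∈ C₁.

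If b₁ ∈ C₂−b₂, the union is perfectly matched within itself. No even path from a free vertex could then reach b₁, a contradiction. So property 1 holds with head b₁. Property 2 and connectivity are immediate.

For property 3, concatenate even paths at b₂. The resulting walk alternates between positive and negative vertices, so it shortens to an even path. ∎

### 4.2 The search

Run Edmonds' search from a single free vertex f, in the order specified below.

When x becomes outer, each unmatched edge xy gives a pending *task* (x,xy). Executing the task *scans* the edge, as follows.

- If y is a free vertex other than f, the search succeeds and stops.
- If a grow or shrink operation applies, perform it.
- If y is already inner, *park* the task at y. It becomes pending again if y becomes outer.
- If y ∈ B(x), do nothing.

A shrink that contains an inner vertex also contains its parent. We therefore have the following invariant, which covers matched edges too.

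**(I)** If x is outer, xy is an edge, and no task (x,xy) is pending, then y is inner or y ∈ B(x).

If no pending task remains, the search fails. By (I) the whole tree is then a crown, and we delete it.

**Keys.** A vertex x receives a permanent *key* κ(x) when it becomes outer. If x is positive and becomes outer in a shrink, its key is the level of the new blossom's base. Otherwise κ(x) = h(x). If b is the current base of B(x), then (M) gives

h(x) ≤ κ(x) ≤ κ(b) = h(b).

We always execute a pending task (x,xy) with minimum key θ = κ(x). The moment just before this execution is a *checkpoint at θ*.

At a checkpoint at θ, all outer vertices of key less than θ are permanently *retired*. A blossom whose base is retired is *dead*, and so is the inner mate of that base. Everything else is *live*.

**Claim A.** At a checkpoint at θ, let x be outer and let xy be an edge with −h(y) < θ and no pending task (x,xy). Then y lies in B(x) or is a dead inner vertex. This applies to every edge at an outer vertex of key less than θ.

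*Proof.* Apply (I). If y is inner, then y′ is a base of key −h(y) < θ, so y is dead. For the last sentence, if κ(x) < θ then x has no pending task, and −h(y) ≤ h(x) ≤ κ(x). ∎

When a blossom dies, all its outside neighbors are thus dead inner vertices. Hence all descendants of a dead node are dead. A shrink involving a dead node would need an edge from a dead blossom to another blossom, so none occurs.

It follows that dead nodes never change and that the dead vertices form a crown. Tasks of retired vertices are parked only at dead vertices, so they never become pending again.

For a live blossom B with base b at a checkpoint at θ, define

C_θ(B) = {b} ∪ {v ∈ B : |h(v)| > −θ}.

If θ > 0, this is all of B.

**Claim B.** The set C = C_θ(B) has the following properties.

(i) If x ∈ B and xy are as in Claim A, and y is live, then y ∈ C.

(ii) Every vertex of B of key less than θ lies in C−b.

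(iii) If |C| > 1, then C is a bud with head b in the graph of live vertices. Its nonpositive vertices are retired, and the edges at these vertices connect C.

*Proof.* Part (i) follows from Claim A and h(y) > −θ. Part (ii) follows from h ≤ κ and the fact that b is not retired.

For (iii), first note that b is positive. If θ > 0, this holds because h(b) ≥ θ. If θ ≤ 0, then C−b contains a matched pair with nonzero levels, and b has the largest level in B.

Mates have equal |h|, which gives property 1. A nonpositive v ∈ C has κ(v) = h(v) < θ. So it is retired, and (i) gives property 2.

Let v ∈ C be positive. By (M), all vertices on an even path in B from b to v have |h| ≥ h(v). So the path stays in C, which gives property 3.

Every edge of such a path has a negative end, and negative vertices are adjacent to their positive mates. Zero vertices occur only if C = B. Since B is connected, each zero vertex is then joined to a positive vertex by edges at zero vertices. This proves the connectivity statement. ∎

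### 4.3 After a successful search

Let P be the augmenting path found. We perform four operations.

1. Delete the set X of dead vertices by (R1).
2. Let J be the set of remaining edges with a retired end. Contract each component of J by (R2).
3. Find an augmenting path P′ within the image of P. Among the surviving scanned edges, remove parallel duplicates by (R3), keeping the edges of P′.
4. Apply (R4) to P′.

To justify operation 2, consider the sets C_θ(B) of size greater than one, over all checkpoints. Each lies inside a final blossom. So it is either contained in X or is a bud of H−X. In the latter case its head is reached from f by an even path avoiding X, because ancestors of live nodes are live.

By Claim B, every edge of J lies inside one of these surviving buds, and every surviving bud is connected by J. Repeated use of Lemma 7 shows that the components of J are buds.

For operation 3, note that P avoids X for the same reason. The matching obtained by augmenting along P projects to a matching larger than the image of N. Their symmetric difference contains P′.

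We now show that few scanned edges survive. Call an outer vertex *native* if its key equals its level.

**Claim C.** At any time during the search, the unretired native vertices of level j lie in at most two flat components. If j ≥ 0, they lie in at most one.

*Proof.* Suppose a task (x,xy) of key θ creates a native vertex v of level j. In a grow we have j = −h(y) ≤ h(x) ≤ θ. So there are four cases.

1. *Grow with θ > j.* All earlier outer vertices of key j are retired.
2. *Grow with θ = j.* Then x is an unretired native vertex of level j, and the path xyv is flat.
3. *Shrink with j > 0.* The new base is an unretired native vertex of level j. By (M), it lies in the flat component of v.
4. *Shrink with j ≤ 0.* Then v′ was a live base. So it is an unretired native vertex of level −j in the flat component of v.

For j ≥ 0, the claim follows by induction.

For j < 0, consider the period since the last checkpoint with θ > j. All unretired native vertices of level j arose in this period, and case 1 occurred for j at most once. No vertex of key −j was retired in the period. By the claim for −j, all occurrences of case 4 therefore use the same flat component. ∎

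**Claim D.** Only O(Lρ) scanned edges survive operations 1–4.

*Proof.* For each of the at most 2L+1 keys, set aside the last task executed with that key. Consider any other executed task (x,xy), and put j = κ(x).

If x is retired at the end, the edge is deleted or contracted. So assume x is unretired. We have −h(y) ≤ h(x) ≤ j.

If −h(y) = j, then x is native and the edge is flat. Claim C and (G3) allow only O(Lρ) such edges.

If −h(y) < j, the task can only have been parked at a dead vertex. So it is not pending at the last checkpoint at j. By Claim B(i), at that checkpoint y is dead or lies in C_j(B(x)). If y is dead, the edge is deleted. Otherwise there are two cases.

- If j > 0, the set C_j(B(x)) also contains x, and the edge is contracted.
- If j ≤ 0, all such edges at x become loops or become parallel, so at most one survives. Here x is native, and Claim C allows only O(Lρ) such vertices x. ∎

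### 4.4 Implementation

**Selecting the minimum key.** Call a key *open* if an unretired outer vertex has it. For each open key, keep a bucket with these vertices and their pending tasks. The tasks of a vertex that have never been executed are represented by one pointer into its adjacency list.

Keep the open keys on two stacks, each sorted with its minimum on top. Inspect the smaller top. If its bucket has no pending task, retire its vertices, pop it, and repeat.

During a task (x,xy) of key θ, push keys that are not yet open as follows.

- A grow creates a key at most θ. Push it on the first stack.
- In a shrink, each new nonnegative outer vertex receives a key that is already open. It is the key of the new base or, for a zero vertex, the key of its mate.
- List the negative inner vertices on y's side of the shrunk cycle in upward order. By (M), their levels are nonincreasing and at most −h(y) ≤ θ. Push these levels on the first stack.
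- Push the levels of the negative inner vertices on x's side, in upward order, on the second stack.

The first stack clearly stays sorted. For the second, let p be the vertex of the most recent task with a positive key, possibly the current task. At that checkpoint the second stack was empty, and all outer vertices of nonpositive key were retired.

A grow that creates a nonpositive outer vertex adds a nonnegative inner vertex. A shrink puts its new outer vertices in the blossom of the scanning vertex. By induction, every vertex that has scanned an edge since that checkpoint has the same negative inner ancestors as p.

The second stack thus receives levels of inner vertices on the single tree path from p to f, in upward order. These are nonincreasing, so it stays sorted. Selecting a task therefore takes amortized constant time.

**Contracted vertices.** On contraction, concatenate the adjacency lists and give each member other than the head a pointer to the head. Loops, deleted edges and edges to deleted vertices are discarded when first met.

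Group the a successful searches into consecutive blocks of length q and superblocks of length q². Redirect pointers to their current representatives on this schedule:

- after each successful search, the pointers created in the current block;
- after each block, the pointers created in the current superblock;
- after each superblock, all pointers.

Every lookup then follows O(1) pointers. Each pointer is redirected O(q+a/q²) times.

**Total search time.** An edge is scanned at most twice from each end in one search. All unmatched edges at retired vertices have been scanned. So a search and its reductions take time linear in one plus the number of scanned edges, apart from discarding edges and redirecting pointers. Scratch arrays and set-union tables are shared between searches.

There are at most |V(H)| searches. A failed search deletes all the edges it scans. By Claim D, a successful search removes all but O(Lρ) of them. The total time is O(|H|(q+a/q²)+aLρ+L).

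**Lifting.** When contracting a bud, store its matched edges and a tree of even paths from its head. The tree is found by ordinary graph search on the edges at its negative vertices.

Undo the reductions in reverse order. This only adds edges to N\*. When an edge is added, walk from its original ends up the contraction forest to its current ends, recording where it leaves each contracted set. Each forest node is visited for at most one matched edge, so lifting takes linear time.

This proves Proposition 6. ∎

## 5. Proof of Theorem 2

For vertex weights c: V(G) → ℤ_{≥0}, let c(P) be the total weight of the vertices of P.

**Lemma 8.** Suppose each component induced by the vertices of weight zero has at most r edges. Suppose every M-augmenting path has c(P) ≥ L ≥ 1. Then we can compute a matching M\* and weights c\* ≥ c such that, with a = |M\*|−|M|:

- M\* covers all vertices covered by M;
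- the total weight increases by at most 2La;
- every M\*-augmenting path has c\*(P) ≥ L+1.

For any integer q ≥ 1, this takes time O(m(q+a/q²)+aLr+L).

*Proof.* Put w(uv) = 2c(u)+2c(v) on unmatched edges and w = 0 on M. An augmenting path P has w(P) = 2c(P), so Lemma 4 applies.

Form H by contracting the final blossoms and keeping the tight edges between different nodes. Let N be the image of M. Give each node the level π(b), where b is its base. A single vertex counts as its own base.

Matched edges of H join bases and are flat. For an unmatched edge uv of H between nodes with bases b₁ and b₂, we have

π(b₁)+π(b₂) = (π(b₁)−π(u)) + w(uv) + (π(b₂)−π(v)).

By (D2), all three terms on the right are nonnegative. With (D1), this gives (G1) and (G2).

If this edge is flat, all three terms vanish. Then c vanishes on u and v, and by (D2) on the even paths from b₁ to u and from b₂ to v. So uv and both bases lie in one zero-weight component of G.

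Since matched edges join bases, all unmatched edges of a flat component lie in one zero-weight component. There are at most r of them. By connectivity, the flat component has at most r+1 matched edges. So (G3) holds with ρ = 2r+1.

Compute a solution (N\*,F) by Proposition 6, and extend N\* through the blossoms to M\* using (D2). By (D3), w(M\*) = 2La. Obtain c\* by adding 1 to the weight of one end in G of each edge of F.

Let Q be an M\*-augmenting path, and let M′ result from augmenting along it. By (D3) and the definition of w,

2L(a+1) ≤ w(M′) ≤ w(M\*) + 2c(Q).

Hence c(Q) ≥ L. If c(Q) = L, then (D3) holds with equality for M′. So M′ is tight and all final blossoms are full in it. It therefore projects to a matching of H with |N\*|+1 edges, which cannot contain F. Thus Q contains an edge of F, and c\*(Q) ≥ L+1. ∎

The added weights could accumulate, so we reset them whenever the deficiency bound has dropped by a constant factor.

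**Lemma 9.** Let S, k and r be as in Theorem 2, and let √k ≤ D ≤ k. A matching of deficiency at most D can be turned into one of deficiency at most 0.9D in time O(m(k²/D)^{1/3}+kr).

*Proof.* Let d ≤ D be the initial deficiency. Put

T = ⌈4k/D⌉ ≥ 4 and q = ⌈(D²/k)^{1/3}⌉.

Give weight 1 to the vertices of S and to the free vertices, and weight 0 to all others. Apply Lemma 8 for L = 1,…,T. Weights only increase, so its hypothesis on components continues to hold. Let a ≤ d be the total gain in size.

The final matching has d−a disjoint augmenting paths, each of weight at least T+1. At most 2d initially free vertices lie on them: their 2(d−a) ends and the 2a newly covered vertices. The total added weight is at most 2Ta. Therefore

(d−a)(T+1) ≤ k + 2d + 2Ta,

that is,

a(3T+1) ≥ d(T−1) − k.

If d ≤ 0.9D, the required bound already holds. Otherwise k ≤ TD/4 ≤ 0.3Td. Since T−1 ≥ 0.75T and 3T+1 ≤ 4T, we obtain a ≥ d/10. Hence d−a ≤ 0.9D.

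The time is O(m(Tq+D/q²)+DTr+T²). Both Tq and D/q² are O((k²/D)^{1/3}), and both DT and T² are O(k). ∎

**Proof of Theorem 2.** Apply Lemma 9 for D = k, 0.9k, 0.9²k, … while D ≥ √k. There are O(log 2k) applications. The terms m(k²/D)^{1/3} form a geometric series with sum O(√k·m).

Fewer than √k augmentations remain. Perform each by Edmonds' search in O(m) time. ∎

## 6. Proof of Corollary 3

**(b)** Let S₀ be the given set. For fixed t, a width-t tree decomposition of G−S₀ can be computed in linear time [3]. Standard dynamic programming then gives a maximum matching of G−S₀ in linear time. Its deficiency in G is at most k.

Put r = ⌈(t+1)m/k⌉. Assign each edge of G−S₀ to one node whose bag contains both its ends. Process the tree bottom-up. Whenever the remaining subtree at a node carries more than r edges, select that node and detach the subtree.

At most m/r nodes are selected, so their bags contain at most k vertices in total. Let S consist of these vertices and S₀.

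Each component of G−S occurs within one component of the tree minus the selected nodes. So it has at most r edges. Theorem 2, with parameter 2k, gives time O(√k·m + m log 2k) = O(√k·m).

**(a)** A feedback vertex set of at most four times the minimum size can be found in linear time [1]. Apply (b) with t = 1.

**(c)** Graphs excluding a fixed minor have O(n) edges. They have balanced separators of size O(√n), computable deterministically in linear time [4]. The standard recursion therefore finds, in O(n log n) time, a set of at most Cn/√r vertices whose deletion leaves components with O(r) edges. Here C ≥ 1 depends only on the excluded minor.

First run ⌈n^{1/3}⌉ ordinary phases. This leaves deficiency at most n^{2/3}. Then let λ run through n^{1/3}, 0.9n^{1/3}, … while λ ≥ C. For each value, compute a separator and apply Lemma 9 with

D = λn^{1/3}, r = n^{2/3}λ^{−1/2}, k = Cn^{2/3}λ^{1/4}.

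Since C ≤ λ ≤ n^{1/3}, we have √k ≤ D ≤ k. The application costs O(n^{4/3}(λ^{−1/6}+λ^{−1/4})), and these costs sum to O(n^{4/3}).

The separators cost O(n log² n) in total. The remaining O(n^{1/3}) augmentations cost O(n) each. ∎
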